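\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Approximation Threshold of Correlation Clustering\\ in Sublinear-Space Streams is 4/3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $\tO(n)$ bits of memory, one pass over a complete signed graph on $n$ nodes suffices to approximate its correlation clustering cost within $1+\eps$. We determine what is possible with less memory. Up to an unavoidable additive term, the best ratio is exactly $4/3$.

Ratio $4/3+\eps$ is achievable in dynamic streams, either in one pass and truly sublinear space, or in a constant number of passes and polylogarithmic space. In contrast, ratio $4/3-\eps$ needs $n^{1-o(1)}$ space, even with $o(\log n)$ passes over an insertion-only stream. The algorithms estimate the value of the cluster LP, whose integrality gap was recently shown to be $4/3$. They rest on a sampling theorem that reduces this LP to constant-degree graphs with only a multiplicative loss. The lower bound is unconditional, and is proved by hiding a gap instance inside a random lift.
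\end{abstract}

\section{Introduction}

In correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC}, every pair $uv$ of $n$ nodes has a weight $w_{uv}\in\{-1,1\}$. A partition of the nodes \emph{disagrees} with a positive pair that it separates and with a negative pair that it keeps together. We identify the instance with its graph $G$ of positive edges, and write $\opt(G)$ for the least number of disagreements of any partition.

The best polynomial-time algorithms are based on the \emph{cluster LP} of Cao et al.~\cite{CCL}, who showed that its integrality gap lies between $4/3$ and $1.485$. Garc\'ia-Soriano and Schohn~\cite{GS} lowered the upper bound to $1.3865$. Azizeddin and Kipouridis~\cite{AK} then proved that the gap equals $4/3$, and used an SDP to obtain a ratio slightly below it.

\paragraph{Correlation Clustering in Data Streams.}
Ahn, Cormode, Guha, McGregor and Wirth~\cite{ACGMW} studied the problem in $\tO(n)$ space and stressed the importance of solving its convex relaxations with little memory. For unit weights this regime is now well understood. One pass gives ratio $1+\eps$ in exponential time~\cite{BCMT}, and matches any offline ratio in polynomial time~\cite{AKP}.

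Below $n$ bits a partition cannot be stored, so the task becomes estimating its cost. Some additive error must be allowed, because deciding whether $\opt(G)=0$ in $p$ passes takes $\Omega(n/p)$ bits~\cite{ACGMW}. Assadi, Shah and Wang~\cite{ASW} began the study of this task. In one pass and polylogarithmic space they obtained a constant ratio with additive error $o(n^2)$. They also showed that a ratio of about $1.19$ needs $\Omega(\sqrt n)$ bits in one pass. Liu, Villalobos and Zhang~\cite{LVZ} gave a constant ratio with smaller additive error in a different model, in which nodes arrive. The best ratio achievable in sublinear space remained open.

For maximization CSPs of fixed arity, recent work shows that the basic LP determines the streaming threshold~\cite{FMW1,FMW2,STV,ABF}. Those theorems do not cover our problem. Here every pair is a constraint, the number of clusters is unbounded, and the optimum may be a vanishing fraction of the number of positive edges.

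\paragraph{Computational Model.}
The stream inserts and deletes positive edges. Updates to negative edges may be present, and our algorithms ignore them. The lower bounds hold for insertion-only streams that list every pair with its sign. Let $m$ be the number of positive edges, $N[v]$ the closed neighborhood of $v$, $d_v=|N[v]|$ and $\Delta=\max_v d_v$. An \emph{$(\alpha,\tau)$-estimate} is a number that, with probability at least $2/3$, lies in
\[
[\,\opt(G)-\tau,\ \alpha\cdot\opt(G)+\tau\,].
\]
Throughout, $\eps$ is a constant, $n$ is sufficiently large, and $\tO(\cdot)$ hides factors polylogarithmic in $n$.

\subsection{Our Results}

Table~\ref{tab} lists the results. Together they identify $4/3$ as the threshold.

\begin{table}[h]
\centering
\caption{Estimating $\opt(G)$. Here $\delta>0$ depends only on $\eps$, and $c>0$ only on $\eps$ and $\gamma$.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|}
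\hline
Theorem & Ratio & Additive Error & Passes & Space\\
\hline
\ref{thm:one} & $4/3+\eps$ & $T\Delta$ & $1$ & $\tO(n/T^{\delta})$\\
\ref{thm:multi} & $4/3+\eps$ & $\tau$ & $O(1)$ & $\tO(1+m/\tau)$\\
\hline
\ref{thm:lower} & $4/3-\eps$ & $\eps m/20$ & $c\log n$ & $\Omega(n^{1-\gamma})$, any $\gamma>0$\\
\ref{thm:add} & any & $T\Delta$ & $1$ & $\Omega(n/T)$\\
\hline
\end{tabular}
\end{table}

\paragraph{Algorithms.}
One pass and $n^{1-\Omega(1)}$ space give a purely multiplicative $(4/3+\eps)$-approximation whenever $\opt(G)\ge\Delta n^{\Omega(1)}$. Theorem~\ref{thm:add} shows that this condition is needed. With a constant number of passes, polylogarithmic space suffices whenever $\opt(G)\ge m/\mathrm{polylog}\,n$. Both algorithms run in polynomial time.

\paragraph{Lower Bounds.}
Ratio $4/3-\eps$ needs almost linear space, even on bounded-degree graphs and with unlimited computation. So for algorithms with additive error a small constant times $m$, and a large enough constant number of passes, the space jumps from polylogarithmic to $n^{1-o(1)}$ at ratio $4/3$.

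\paragraph{Scope.}
The algorithms estimate the LP value within $1\pm\eps$. The constant $4/3$ in their guarantee comes from~\cite{AK}, a preprint whose proof is partly computer-assisted. The lower bounds do not depend on it. The exponent $\delta$ is very small, and we leave open what can be done with more than $c\log n$ passes.

\subsection{Techniques and Roadmap}

Section~\ref{sec:sample} proves that sampling nodes at rate $O(1)/\Delta$ preserves the cluster LP of a roughly regular graph. Earlier sampling theorems~\cite{AVKK,BDV} have additive error proportional to the total weight, which may far exceed $\opt(G)$. We get multiplicative error by building a dual solution for the sample, in which the prices on near-cliques adapt to the sample. The near-cliques play the role of the atoms in the preclustering of~\cite{CLLN}.

Section~\ref{sec:local} writes the LP value as a sum of random local terms, each determined by the sketches of $O(1)$ nodes. Section~\ref{sec:alg} estimates this sum, following the general plan of simulating a local algorithm in a stream~\cite{SSSV,ABF}.

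Section~\ref{sec:lower} proves the lower bounds. The hard instances are line graphs, like the gap instance of~\cite{CCL}, who observed that it reflects the inability of LPs to recognize bipartiteness. Each node of a line graph lies in exactly two cliques, so the players must hold \emph{perfect} hypermatchings, unlike the sparse ones in~\cite{FMW1,FMW2}. We combine a hybrid argument over disjoint copies, as in~\cite{AKSY,AN}, with density restoration, as in~\cite{GPW,FMW1}.

\section{The Cluster LP Under Sampling}
\label{sec:sample}

Write $w(S)=\sum_{uv\subseteq S}w_{uv}$ and $w(v,S)=\sum_{u\in S\setminus\{v\}}w_{uv}$. For a vector $y$, write $y(S)=\sum_{v\in S}y_v$. A partition has $m-\sum_S w(S)$ disagreements, where $S$ ranges over its clusters. The cluster LP and its dual are
\begin{align*}
\lp(G)&=m-\max\Big\{\sum_S z_Sw(S)\ :\ z\ge0,\ \sum_{S\ni v}z_S\le1\ \ \forall v\Big\}\\
&=m-\min\big\{y(V)\ :\ y\ge0,\ y(S)\ge w(S)\ \ \forall S\big\}.
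\end{align*}
By adding singletons we may assume that the primal constraints are tight. Let $\cost_{uv}(z)$ be $\sum_{S\supseteq uv}z_S$ for a negative pair, and one minus this sum for a positive pair. The value of $z$ is then $\sum_{uv}\cost_{uv}(z)$. Restricting $z$ to a set of nodes preserves feasibility and the costs of the remaining pairs. Hence $\lp$ is monotone under taking induced subgraphs, and additive over components.

\begin{theorem}[\cite{AK}, Theorem 1.1]\label{thm:gap}
For every $G$, $\lp(G)\le\opt(G)\le\frac43\lp(G)$.
\end{theorem}

\subsection{First Reduction: Degree Classes}

Let $\Lambda=e^{200/\eps}$ and draw $\xi\in[0,1)$ uniformly. Put $D_j=\Lambda^{j+1-\xi}$ and
\[
V_j=\{v: D_j/\Lambda\le d_v<D_j\}.
\]
Let $\cross$ be the number of positive edges between different classes. Fix an optimal LP solution $z^*$ for $G$, and define
\[
L=\cross+\sum_j\sum_{uv\subseteq V_j}\cost_{uv}(z^*).
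\]

\begin{lemma}\label{lem:classes}
We have $\lp(G)\le\cross+\sum_j\lp(G[V_j])\le L$. With probability at least $0.99$, $L\le(1+\eps)\lp(G)$.
\end{lemma}

\begin{proof}
The first inequality follows by combining solutions for the classes, and the second by restricting $z^*$.

The excess $L-\lp(G)$ is at most $\sum_S z^*_S$ times the number of positive edges in $S$ that join different classes. An edge $uv\subseteq S$ does so with probability at most
\[
\big(|\ln(d_u/|S|)|+|\ln(d_v/|S|)|\big)/\ln\Lambda .
\]
A node $u\in S$ has at most $\min(d_u,|S|)$ neighbors in $S$, and
\[
\min(d_u,|S|)\cdot|\ln(d_u/|S|)|\le\big|d_u-|S|\big|\le|N[u]\sd S|.
\]
Since $\sum_Sz^*_S\sum_{u\in S}|N[u]\sd S|=2\lp(G)$, the expected excess is at most $2\lp(G)/\ln\Lambda$. The excess is nonnegative, so Markov's inequality applies.
\end{proof}

\subsection{Second Reduction: Constant Degree}

We need a standard fact about dense quadratic forms, of the kind proved in~\cite{AVKK}. Appendix~\ref{app} contains a proof.

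\begin{lemma}\label{lem:dense}
Suppose that $|R|\le M$ and that $w(S)\le y(S)$ for all $S\subseteq R$. Let $P$ contain each node independently with probability $\rho\ge1/M$. Then
\[
\E\max_{S\subseteq R\cap P}\big(w(S)-\rho\,y(S)\big)=O\big((\rho M)^{5/3}\big).
\]
\end{lemma}

\begin{theorem}[Sampling]\label{thm:sample}
For all $\eps,\kappa\in(0,1/2]$, the following holds for all sufficiently large $k$ and all $D\ge k$. Let $H$ be an induced subgraph of $G$ whose nodes have $d_v\le D$. Suppose that $\lambda$ of its nodes have $|N_H[v]|<2\kappa D$, and put $Q=\opt(H)+\kappa D\lambda$. Let $P$ contain each node of $G$ independently with probability $\rho=k/D$, and let
\[
P^\circ=\{v\in P\cap V(H):|N[v]\cap P|\le2k\}.
\]
Then $\E\,\lp(G[P^\circ])\ge\rho^2\big(\lp(H)-24\eps Q\big)$.
\end{theorem}

\begin{proof}
Apart from the definition of $P^\circ$, all sets and neighborhoods are taken inside $H$. Put $\theta=\kappa/1000$, $\eta=\eps\theta^2$ and $\zeta=\eps\eta$.

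\paragraph{Atoms.}
Fix an optimal partition of $H$. Let $e(v)$ be the number of its disagreements at $v$, so that $\sum_ve(v)\le2Q$. By optimality each node is adjacent to at least half of the others in its cluster, so clusters have at most $2D$ nodes.

Call a cluster $K$ \emph{clean} if $|K|\ge\kappa D$ and $e(K)\le\eta D^2$. Its \emph{atom} is $A=\{v\in K:e(v)\le\theta D\}$. Since $|K\setminus A|\le e(K)/(\theta D)\le\theta D$,
\[
\kappa D/2\le|A|\le2D\qquad\text{and}\qquad|N_H[a]\sd A|\le2\theta D\quad\text{for all }a\in A.
\]
Let $U$ be the set of nodes in no atom. A node of $U$ is one of the $\lambda$ low-degree nodes, or has $e(v)>\theta D$, or lies in one of at most $2Q/(\eta D^2)$ clusters with $e(K)>\eta D^2$. Hence
\[
D|U|\le Q/\kappa+2Q/\theta+4Q/\eta\le7Q/\eta.
\]
Let $\mathcal C_0$ be the partition into atoms and singletons. It has at most $Q+D|U|\le8Q/\eta$ disagreements.

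Let $X_A$ be the set of nodes of $U$ with at least $|A|/20$ neighbors in $A$. Each of them lies in $K\setminus A$, or lies outside $K$ and has more than $\theta D$ edges into $K$. Therefore $|X_A|\le2e(K)/(\theta D)$, which gives
\begin{equation}\label{eq:join}
|X_A|\le\theta D\qquad\text{and}\qquad\sum_A|X_A|^2\le\frac{2\eta D}{\theta}\cdot\frac{4Q}{\theta D}=8\eps Q.
\end{equation}

\paragraph{Prices in $H$.}
For $v\in U$ let $\beta_v=\max(0,\max_Aw(v,A))$. Consider maximizing
\[
\sum_{S\subseteq U}z_Sw(S)+\sum_{v\in U}t_v\beta_v
\quad\text{subject to}\quad z,t\ge0,\quad t_v+\sum_{S\ni v}z_S\le1 .
\]
By duality its value is $y(U)$ for some $y$ with $y_v\ge\beta_v$ and $y(S)\ge w(S)$ for all $S\subseteq U$.

An optimal $(z,t)$ extends to an LP solution for $H$. Give each atom total weight one, and let each $v$ with $\beta_v>0$ join its best atom $A$ independently with probability $t_v$. Such a node lies in $X_A$, so the pairs of joining nodes lose at most $\sum_A|X_A|^2$. Writing $m(\cdot)$ for the number of positive edges, we get
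\begin{equation}\label{eq:H}
\lp(H)\le m(H)-\sum_Aw(A)-y(U)+8\eps Q.
\end{equation}

\paragraph{Prices in the Sample.}
Write $\hat A=A\cap P$ and define
\[
y'_a=\tfrac12w(a,\hat A)\quad(a\in\hat A),\qquad
y'_v=\rho y_v+\zeta k+\sum_{A:\,v\in X_A}\big|(X_A\cap P)\setminus\{v\}\big|\quad(v\in U\cap P).
\]
Then $\E\,y'(P)\le\rho^2\big(\sum_Aw(A)+y(U)+\zeta D|U|+\sum_A|X_A|^2\big)$. By \eqref{eq:join} and \eqref{eq:H},
\begin{equation}\label{eq:P}
\E\big[m(H[P])-y'(P)\big]\ge\rho^2\big(\lp(H)-23\eps Q\big).
\end{equation}

For $v\in U$ let $R_v=\{u\in U:|N_H[u]\cap N_H[v]|\ge\zeta D/2\}$. The sizes of these intersections sum to at most $D^2$, so $|R_v|\le2D/\zeta$.

Call an atom \emph{typical} if $\hat A\subseteq P^\circ$, $|\hat A|\ge\rho|A|/2$, $|X_A\cap P|\le2\theta k$, and $|(N_H[a]\sd A)\cap P|\le3\theta k$ for all $a\in\hat A$. Call $v\in U\cap P$ \emph{typical} if $v\in P^\circ$ and the following hold.
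\begin{enumerate}[(i)]
\item If $v\in X_A$, then $w(v,\hat A)\le\rho\beta_v+\zeta k$.
\item If $v\notin X_A$, then $v$ has at most $\rho|A|/10$ neighbors in $\hat A$.
\item Every $u\in U\cap P$ with $|N_H[u]\cap N_H[v]\cap P|\ge\zeta k$ lies in $R_v$.
\item Every $S\subseteq R_v\cap P$ has $w(S)\le\rho\,y(S)+\zeta^2k^2$.
\end{enumerate}

Each atom, and each sampled node of $U$, is atypical with probability $o(1)$ as $k\to\infty$, even conditioned on two given nodes being sampled. For atoms, use Chernoff bounds and the fact that $\E|\hat A|\le2k+2$. For $v\in P^\circ$ and for (i), use Chernoff bounds and the fact that $v$ lies in at most $40/\kappa$ sets $X_A$.

For (ii) and (iii), use the following bound. If $t=\Omega(k)$ and $\rho c\le t/2$, then
\[
\Pr[\mathrm{Bin}(c,\rho)\ge t-3]\le\rho c\cdot\Pr[\mathrm{Bin}(c,\rho)\ge t-4]\le\rho c\,e^{-\Omega(k)}.
\]
In (ii) the relevant values of $c$ sum to at most $D$. In (iii) they sum to at most $D^2$, and $u$ itself must be sampled. So both union bounds give $O(k^2)e^{-\Omega(k)}$.

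For (iv), use Lemma~\ref{lem:dense} and Markov's inequality. The two given nodes raise the maximum by at most $2|R_v\cap P|$, whose mean is $O(k)$.

Let $J$ be induced by the typical nodes and the sets $\hat A$ of typical atoms. Then $V(J)\subseteq P^\circ$. Since $y'(\hat A)=w(\hat A)$, and $y'\ge0$ on $U$, deleting the atypical pieces lowers $m(\cdot)-y'(\cdot)$ by at most the number of sampled disagreements of $\mathcal C_0$ that touch them. For large $k$, this number has expectation at most $o(1)\cdot\rho^2\cdot8Q/\eta\le\eps\rho^2Q$. By \eqref{eq:P}, it remains to show that $y'$ is dual feasible for $J$.

\paragraph{Feasibility.}
For a typical atom put $s=|\hat A|\ge250\theta k$ and $t=3\theta k\le s/80$. If $a\in\hat A$ and $a\in Y\subseteq P$, then
\begin{equation}\label{eq:atom}
\big|w(a,Y)-(|Y\cap\hat A|-|Y\setminus\hat A|-1)\big|\le2t.
\end{equation}
In particular $y'_a\ge(s-1)/2-t\ge0$. Suppose that $S\subseteq V(J)$ is inclusion-minimal with $w(S)>y'(S)$. Then $w(v,S)>y'_v$ for every $v\in S$.

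First suppose $S\subseteq U$. Every $v\in S$ then has $|N_H[v]\cap S|>(|S|+\zeta k)/2$. Thus $|S|>\zeta k$, and (iii) gives $S\subseteq R_v$. By (iv), $w(S)\le\rho\,y(S)+\zeta^2k^2<y'(S)$, a contradiction.

Now suppose that $S$ meets an atom $A$. Put $A'=S\cap A$ and $X=S\setminus A$. Applying \eqref{eq:atom} to a node of $A'$ gives
\[
|A'|-|X|>s/2-3t>0.4s.
\]
So $A'$ is a strict majority of $S$. The same would hold for any other atom meeting $S$, and hence $X\subseteq U$. Each $v\in X$ has $w(v,S)>0$, so it has more than $0.2s\ge\rho|A|/10$ neighbors in $A'$. By (ii), $X\subseteq X_A$, and therefore $|X|\le2\theta k\le s/5$.

Let $\mu=\min(|A'|,s-|A'|)$. The pairs between $A'$ and $\hat A\setminus A'$ have total weight at least $\mu(s/2-2t)$, and $y'(A')-w(A')$ is half of that total. So $w(A')-y'(A')\le-\mu s/5$. For $v\in X$, property (i) gives
\[
w(v,A')\le\max(0,w(v,\hat A))+\mu\le\rho y_v+\zeta k+\mu.
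\]
The last term in the definition of $y'_v$, summed over $X$, is at least $w(X)$. Altogether $w(S)-y'(S)\le-\mu s/5+\mu|X|\le0$, again a contradiction.
\end{proof}

\section{Convex Programming in Sublinear Space}
\label{sec:local}

\subsection{Solving the LP Locally}

Bounded-degree packing LPs can be approximated locally~\cite{KMW}. We need a version whose error is relative to the number of disagreements.

\begin{lemma}\label{lem:local}
For all $\eps$ and $k$ there is a radius $\ell$ with the following property. In every graph $J$ whose closed neighborhoods have size at most $2k$, each node $v$ can compute a number $c_v\in[0,3k]$ from its radius-$\ell$ neighborhood, so that
\[
\lp(J)\le\sum_vc_v\le(1+\eps)\lp(J).
\]
\end{lemma}

\begin{proof}
Set $c_v=0$ on components that are cliques. Suppose that $n'$ nodes remain. Each lies in at least one, and at most $O(k^2)$, induced paths on three nodes. So there are $\Omega(n'/k^2)$ disjoint such paths, and $\lp(J)=\Omega(n'/k^2)$. It therefore suffices to solve the LP within additive error $\eps'n'$ for a small constant $\eps'$.

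We need only connected sets $S$ with $|S|\le4k$ and $w(S)>0$, since any other set can be split or discarded without loss. Each node lies in $O_k(1)$ such sets, and each has $w(S)\le g:=8k^2$. Put $z(v)=\sum_{S\ni v}z_S$ and consider
\[
\Phi(z)=\sum_Sz_Sw(S)-K\sum_v(z(v)-1)_+^2,\qquad 0\le z_S\le1 .
\]
This function is concave, and its gradient is $O_{k,K}(1)$-Lipschitz. Starting from $0$, projected gradient ascent comes within $O_{k,K}(n'/t)$ of the maximum in $t$ steps~\cite{BT}. That maximum is at least the optimum of the packing problem, and each step is local.

Finally divide each $z_S$ by $\max(1,\max_{v\in S}z(v))$. The result is feasible, and the loss is at most
\[
g\sum_v(z(v)-1)_+\le K\sum_v(z(v)-1)_+^2+\frac{g^2n'}{4K}.
\]
Choose $K$ and then $t$ large enough, and put $c_v=\frac12\sum_u\cost_{uv}(z)$.
\end{proof}

\subsection{A Local Estimator}

Fix $\xi$ such that $L\le(1+\eps)\lp(G)$, and take $k$ large enough for Theorem~\ref{thm:sample} with $\kappa=1/(8\Lambda)$. For each $j$ let $r_j=\lceil D_j/k\rceil$, and let $\chi_j:V\to[r_j]$ be an independent uniform coloring. For $v\in V_j$ define
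\[
M(v)=\{u\in N[v]:\chi_j(u)=\chi_j(v)\}.
\]
Call $v$ \emph{kept} if $|M(v)|\le2k$. Let $J$ be the graph on the kept nodes that retains the positive edges whose endpoints have the same class $j$ and the same color $\chi_j$. Apply Lemma~\ref{lem:local} to $J$.

For a kept node $v\in V_j$, let $x_v$ be the number of nodes of $M(v)$ in lower classes, and put
\[
Z_v=r_j(c_v+x_v).
\]
For other nodes put $Z_v=0$. Note that $0\le Z_v\le5kr_j=O(d_v)$. Let $Z=\sum_vZ_v$.

\begin{lemma}\label{lem:Z}
We have $\E Z\ge\lp(G)-33\eps L$. Moreover $Z\le Z^+$ for a random variable $Z^+$ with mean $(1+\eps)L$ and variance $O(\Delta L)$.
\end{lemma}

\begin{proof}
If $r_j=1$, all nodes of $V_j$ are kept, and $\sum_{v\in V_j}c_v\ge\lp(G[V_j])$. Otherwise put $D=kr_j\in[D_j,2D_j]$. Each of the $r_j$ color classes is a sample of rate $1/r_j$, so Theorem~\ref{thm:sample} gives
\[
\E\sum_{v\in V_j}r_jc_v\ge\lp(G[V_j])-24\eps Q_j.
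\]
A node counted by $\lambda$ has at least $D_j/(2\Lambda)\ge2\kappa D$ edges to other classes. Hence $\sum_jQ_j\le\sum_j\opt(G[V_j])+\cross\le\frac43L$.

Next, consider an edge from $v\in V_j$ to a lower class. It is counted in $x_v$ with probability at least $(1-\eps)/r_j$, for large $k$. The first claim now follows from Lemma~\ref{lem:classes}.

To define $Z^+$, give each pair $uv\subseteq V_j$ the value $r_j\cost_{uv}(z^*)$, and give each edge from $V_j$ to a lower class the value $r_j$. Let $Z^+$ be $1+\eps$ times the total value of the pairs that are monochromatic under their $\chi_j$. Restricting $z^*$ shows that $Z\le Z^+$. The events in this sum are pairwise independent and each value is $O(\Delta)$, which gives the mean and variance.
\end{proof}

\subsection{Node Sketches}

The \emph{sketch} of $v$ consists of $d_v$ and, for each of the $O(\log n)$ indices $j$, the size and first $2k$ power sums of the set $\{u\in N[v]:\chi_j(u)=\chi_j(v)\}$. Power sums are taken modulo a prime larger than $n$. The sketch has $O(\log^2n)$ bits and can be maintained under insertions and deletions. It reveals the class of $v$ and whether $v$ is kept. If $v$ is kept, it also reveals $M(v)$, by Newton's identities.

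To compute $Z_v$, read the sketch of $v$. If $v$ is kept, search $J$ from $v$ to depth $\ell$, reading the sketches of all nodes in $M(u)$ for each visited node $u$. Let $B_v$ be the set of nodes read. Then $|B_v|\le b:=(2k)^{\ell+1}$.

\section{Single-Pass and Multipass Algorithms}
\label{sec:alg}

Each algorithm computes a number $\hat Z$ with $|\hat Z-\lp(G)|\le O(\eps)\lp(G)+\tau/2$. By Theorem~\ref{thm:gap}, $\frac43(1+O(\eps))\hat Z$ is then a $(4/3+O(\eps),\tau)$-estimate, and we rescale $\eps$. We first assume fully independent random choices.

\begin{theorem}\label{thm:one}
For every $\eps>0$ there is a $\delta>0$ such that, for $\log n\le T\le n$, a $(4/3+\eps,T\Delta)$-estimate can be computed in one pass over a dynamic stream, in $\tO(n/T^\delta)$ space and polynomial time.
\end{theorem}

\begin{proof}
Let $q=\min\{1,(C\log n/T)^{1/b}\}$ for a large constant $C$. Store the sketch of each node independently with probability $q$, and abort if more than $100qn$ are stored. This gives the space bound with $\delta=1/b$. After the pass, run the search from every stored node, abandoning it if it needs a missing sketch. Return
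\[
\hat Z=\sum_{v:\ B_v\text{ is stored}}Z_v\,q^{-|B_v|}.
\]
If $q=1$ then $\hat Z=Z$. Otherwise, given the colorings, $\hat Z$ has mean $Z$ and variance at most
\[
q^{-b}\sum_vZ_v\sum_{x\in B_v}\ \sum_{u:\,x\in B_u}Z_u .
\]
If $x\in B_u$ and $Z_u>0$, then $x\in M(x')$ for some node $x'$ within distance $\ell$ of $u$ in $J$. Each $x'\in V_j$ accounts for $O(1)$ nodes $u$, each with $Z_u=O(r_j)$. So the innermost sum is at most a constant times
\[
\sum_j\ \sum_{x'\in N[x]\cap V_j}r_j\,\mathbf 1[\chi_j(x')=\chi_j(x)].
\]
Given the colors of $x$, these terms are independent. Each is $O(\Delta)$, and their total mean is $O(\Delta)$. With probability $1-n^{-20}$ the sum is thus $O(\Delta\log n)$ for every $x$. It follows that
\[
\E(\hat Z-Z)^2=O(T\Delta L/C)+o(1).
\]
By Lemma~\ref{lem:Z}, $Z^+-Z$ is nonnegative and has mean $O(\eps)L$. Apply Markov's inequality to $Z^+-Z$ and to $(\hat Z-Z)^2$, and Chebyshev's inequality to $Z^+$. With probability at least $0.9$,
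\[
|\hat Z-L|\le O(\eps)L+O\big(\sqrt{T\Delta L/C}+\sqrt{\Delta L}\big)+o(1)\le O(\eps)L+T\Delta/2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:multi}
For every $\eps>0$ and $\tau\ge1$, a $(4/3+\eps,\tau)$-estimate can be computed in $O_\eps(1)$ passes over a dynamic stream, in $\tO(1+m/\tau)$ space and polynomial time.
\end{theorem}

\begin{proof}
The first pass computes $m$, and we return $0$ if $m=0$. Then run $t=O(1+m/\tau)$ independent trials in parallel, with the same $\xi$ and fresh colorings.

A trial draws a uniform positive edge by $\ell_0$-sampling~\cite{JST} and picks a uniform endpoint $v$. It computes $Z_v$ in at most $b$ further passes, building one sketch per pass, and outputs $2mZ_v/(d_v-1)$. Isolated nodes have $Z_v=0$, so this output has mean $\E Z=(1\pm O(\eps))\lp(G)$. It is nonnegative and $O(m)$, so its variance is $O(mL)$. With probability $0.9$ the average of the trials is within $O(\sqrt{mL/t})\le\eps L+\tau/2$ of the mean.
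\end{proof}

\paragraph{Storing the Randomness.}
It suffices to represent $\xi$ and the other random choices to inverse-polynomial precision. The conclusions above follow from first and second moments of sums of local terms. Each such moment is a combination, with polynomially bounded coefficients, of the probabilities of polynomially many events. An event specifies, for $O(1)$ nodes $u$, their colors, whether they are stored, and either $M(u)$ or the fact that $|M(u)|>2k$.

For fixed $G$ and $\xi$, such an event can be tested with $O(\log n)$ bits while reading the random bits of the nodes once, in order. Nisan's generator~\cite{Nis} fools these tests to any inverse-polynomial error, with an $O(\log^2n)$-bit seed and efficient access to its output. We use it in place of true randomness, with one seed per trial.

\section{Lower Bounds}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
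For all $\eps\in(0,1/3)$ and $\gamma\in(0,1/2]$ there is a $c>0$ such that every algorithm that returns a $(4/3-\eps,\eps m/20)$-estimate in $p\le c\log n$ passes uses at least $n^{1-\gamma}$ bits. This holds even when $\Delta=O_\eps(1)$.
\end{theorem}

Let $d$ be a large constant such that $d-1$ is a prime congruent to $1$ modulo $4$. The non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS} are $d$-regular, have all eigenvalues at least $-2\sqrt d$, and have girth $\Omega_d(\log N)$, where $N$ is the number of vertices. They exist with $N$ within a constant factor of any large target. Fix such a graph $B$ with
\[
N=\Theta\big(n^{\gamma/(20(d+1))}\big).
\]
We speak of the \emph{vertices} of $B$ and the \emph{nodes} of the clustering instance.

\subsection{The Hard Instances}

\begin{lemma}\label{lem:line}
Every partition of the line graph of $B$ has at least $\big(2/3-O(d^{-1/2})\big)N\binom d2$ disagreements.
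\end{lemma}

\begin{proof}
The line graph has $N\binom d2$ edges. A cluster $S$ of an optimal partition has fewer than $4d$ nodes, so by the girth it is a forest in $B$. Root this forest and assign each edge to its upper endpoint. Two adjacent edges of $S$ are either assigned to the same vertex, or form one of at most $|S|$ parent--child pairs. If vertex $u$ receives $a_u$ edges over all clusters, then
\[
\sum_Sw(S)\le\tfrac12\sum_ua_u^2+Nd/2.
\]
By the eigenvalue bound, any $j$ vertices span at least $dj^2/(2N)-j\sqrt d$ edges. So they touch at most $\sum_{i\le j}b_i$ edges, where
\[
b_i=d\Big(1-\frac{2i-1}{2N}\Big)+\sqrt d .
\]
Sort the values so that $a_1\ge\dots\ge a_N$. Each prefix sum of $a$ is at most the corresponding prefix sum of $b$, so summation by parts gives $\sum a_i^2\le\sum a_ib_i$. By Cauchy--Schwarz,
\[
\sum a_i^2\le\sum b_i^2\le N\big(d/\sqrt3+\sqrt d\big)^2 .
\]
Hence $\sum_Sw(S)\le(1/3+O(d^{-1/2}))N\binom d2$.
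\end{proof}

For a \emph{width} $h$, let $F=[h]\times\mathbb Z_2$. We call the two coordinates the \emph{position} and the \emph{sign}. A \emph{tuple} at a vertex $u$ assigns an element of $F$ to each edge at $u$. We identify a tuple with the one obtained by flipping all its signs.

There is one player for each vertex $u$. Her input $M_u$ is a set of $h$ tuples that uses every position exactly once on each edge at $u$. Let $\mu$ be the uniform distribution on inputs, independent across players. A fixed tuple belongs to $M_u$ with probability $(2h)^{-(d-1)}$.

The inputs define a graph on $E(B)\times F$. Each tuple $y\in M_u$ contributes the positive clique $\{(e,y_e):e\ni u\}$ and its sign-flipped copy. All other pairs are negative. Every node lies in two cliques and has degree $2(d-1)$. The sign of each pair is either fixed in advance or known to a single player, so the players can list all pairs.

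A \emph{signing} $s$ assigns a bit $s_{u,e}$ to each incidence of $B$. To \emph{plant} $y\in F^{E(B)}$ with signing $s$ is to require, for every $u$, that $M_u$ contain the tuple
\[
y^u=(y_e+s_{u,e})_{e\ni u},
\]
where addition acts on the sign. The nodes at the positions of $y$ then form a union of components. We use two signings.
\begin{itemize}
\item If $s=0$, these nodes form two copies of the line graph of $B$.
\item Let $s^*$ equal $1$ at exactly one end of each edge. Then the cliques $\{(e,y_e+s^*_{u,e}):e\ni u\}$ partition these nodes, and this partition disagrees with exactly half of their positive edges.
\end{itemize}

Let $W=\lfloor n/(dN)\rfloor$. At width $W$, plant $\lceil(1-\eps/10)W\rceil$ random vectors whose positions are distinct on every edge. Complete the inputs uniformly and pad with isolated nodes. If all vectors use $s^*$, then
\[
\opt\le(1/2+\eps/10)m.
\]
If all use $0$ and $d$ is large, then Lemma~\ref{lem:line} gives
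\[
\opt\ge(2/3-\eps/5)m.
\]
A $(4/3-\eps,\eps m/20)$-estimate distinguishes the two cases.

Properly color $B$ with $d+1$ colors and order the players by color. An algorithm with $S=\lfloor n^{1-\gamma}\rfloor$ bits of memory yields a blackboard protocol with $Np$ turns and $S$ bits per turn. The turns fall into $R=p(d+1)$ \emph{phases}, and the speakers within a phase are pairwise non-adjacent. By averaging, we may assume that the protocol is deterministic.

Change the signings of the planted vectors one at a time. In each step, condition on the other planted vectors and delete their positions. This leaves a game of width $h$, where $\eps W/10\le h\le W$, with a single planted vector. Let $\nu_s$ be its distribution: $y$ is uniform, and each $M_u$ is uniform subject to containing $y^u$. There are at most $n$ steps, so Theorem~\ref{thm:lower} follows from the next lemma.

\begin{lemma}\label{lem:planted}
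If $c$ is small enough, the acceptance probabilities of the protocol under $\nu_0$ and $\nu_{s^*}$ differ by $O(n^{-2})$.
\end{lemma}

\subsection{Hiding One Planted Copy}

Put $\eta=n^{-\gamma/4}$ and $C=\lceil16(d+1)/\gamma\rceil$. For large $n$,
\begin{equation}\label{eq:par}
(1+2\eta)^N\le2,\qquad Np\eta\le\sqrt\eta,\qquad 2^dN(3\eta)^{1/(d+1)}\le\eta^{1/(2d+2)},\qquad\eta^{C/(2d+2)}\le n^{-2}.
\end{equation}
Let $\ell=C(2R+3)$. We choose $c$ so that the girth of $B$ is at least $C(\ell+1)$.

\paragraph{Exposing Tuples.}
We make the players announce extra information. For each $u$, let $\mathcal R_u$ be the set of her inputs consistent with the extended transcript. We also maintain a set $Y_u$ of \emph{exposed} tuples, initially empty, that is contained in every member of $\mathcal R_u$. For a set $Y$ of tuples with disjoint positions, let $b(Y)=\mu(Y\subseteq M_u)$.

After $u$ sends a message, let $\mathcal R$ consist of the members of $\mathcal R_u$ that send that message. Repeat the following steps.
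\begin{enumerate}
\item If $\mu(\mathcal R)<2^{-2S}\mu(\mathcal R_u)$, declare \emph{failure} and stop.
\item Choose, by a fixed rule, an inclusion-maximal $Y\supseteq Y_u$ such that
\[
\frac{\mu(\mathcal R\cap\{Y\subseteq M_u\})}{b(Y)}\ge(1+\eta)^{|Y\setminus Y_u|}\,\frac{\mu(\mathcal R)}{b(Y_u)}.
\]
\item The player announces whether $Y\subseteq M_u$. If so, set $\mathcal R_u=\mathcal R\cap\{Y\subseteq M_u\}$ and $Y_u=Y$, and end the turn. If not, remove from $\mathcal R$ the inputs that contain $Y$.
\end{enumerate}

There are at most $2^S$ messages, so under $\mu$ each turn fails with probability at most $2^{-S}$. The density of $\nu_s$ with respect to $\mu$ is at most $(2h)^{dN}$. Failure thus has probability $O(n^{-2})$ under $\nu_s$ as well.

In the absence of failure,
\[
1\ge\mu(\mathcal R_u)/b(Y_u)\ge2^{-2Sp}(1+\eta)^{|Y_u|},
\qquad\text{so}\qquad
|Y_u|\le2Sp/\eta\le\eta h/(4d).
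\]
For a tuple $x$ at $u$, define
\[
\phi_u(x)=(2h)^{d-1}\Pr\nolimits_\mu[x\in M_u\mid\mathcal R_u].
\]
Over uniform $x$ this function has mean $1$, of which the exposed tuples contribute $|Y_u|/h\le\eta$. An unexposed tuple that overlaps $Y_u$ has $\phi_u(x)=0$. For any other unexposed tuple, the maximality in Step~2 gives
\begin{equation}\label{eq:spread}
\phi_u(x)\le(1+\eta)(1-|Y_u|/h)^{-(d-1)}\le1+2\eta.
\end{equation}
The inputs consistent with a transcript $\pi$ form the product of the sets $\mathcal R_u$. Hence, at the end of any turn,
\begin{equation}\label{eq:rect}
\Pr\nolimits_{\nu_s}[\pi\mid y]=\Pr\nolimits_\mu[\pi]\prod_u\phi_u(y^u).
\end{equation}

\paragraph{Tracking the Planted Copy.}
We grow a set $X$ of vertices, initially empty. Suppose that $u\notin X$ is about to speak. If $u$ has a neighbor in $X$, it joins $X$ before speaking. Otherwise it joins at the end of the turn if $y^u$ has become exposed, and we then call it a \emph{seed}. So $y^u$ is always unexposed for $u\notin X$.

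The list $\sigma$ of turns at which seeds appear determines the whole history of $X$. Fix a list $\sigma$ that is consistent with these rules. Given the transcript, the event that the seed list is $\sigma$ is a product of indicators $I_u(y^u)$, with the following meanings.
\begin{itemize}
\item For a seed, $y^u$ is first exposed at its turn in $\sigma$.
\item For another vertex of $X$, $y^u$ is unexposed when $u$ joins.
\item For $u\notin X$, $y^u$ is still unexposed.
\end{itemize}
Let $\psi_u=\phi_uI_u$. For uniform $y$, define
\[
\Psi=\E_y\prod_{u\in X}\psi_u(y^u),
\]
and set $\Psi=0$ after a failure. We claim that, for every signing and at every time up to which $\sigma$ lists the seeds,
\begin{equation}\label{eq:pot}
\E_\mu\Psi\le(1+2\eta)^{|X|}\,\eta^{|\sigma|}.
\end{equation}
Initially $\Psi=1$. When a member $u$ of $X$ speaks, $I_u$ is already fixed and each value $\phi_u(x)$ is a martingale under $\mu$. So $\E_\mu\Psi$ does not increase. When a non-seed joins, \eqref{eq:spread} bounds the new factor by $1+2\eta$. When a seed $u$ joins, it has no neighbor in $X$. Then $y^u$ is independent of the other factors, and the new factor has mean at most $|Y_u|/h\le\eta$. This proves \eqref{eq:pot}.

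Stop at the $C$th seed and sum over the at most $(Np)^C$ lists. By \eqref{eq:par}--\eqref{eq:pot}, the probability under $\nu_s$ that $C$ seeds appear is at most $2(Np\eta)^C=O(n^{-2})$.

\paragraph{Few Seeds Leave a Forest.}
Now fix $\sigma$ with $|\sigma|<C$. Let $X^+$ be the final set $X$ together with its neighbors. A non-seed joins through a neighbor that joined in an earlier phase. So every vertex of $B[X^+]$ is within distance $R+1$ of a seed in that subgraph.

A shortest path in $B[X^+]$ contains at most $2R+3$ vertices that are this close to any one seed. It therefore has at most $\ell$ vertices. As the girth exceeds $2\ell$, the graph $B[X^+]$ is a forest, and all its paths have at most $\ell$ vertices. Consequently every cycle of $B$ has at least $C$ vertices outside $X^+$.

\paragraph{Cancellation.}
By \eqref{eq:rect}, a complete transcript $\pi$ without failure occurs together with the list $\sigma$ with probability
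\[
\Pr\nolimits_\mu[\pi]\cdot\E_y\prod_u\psi_u(y^u).
\]
Write $i$ for the positions of $y$. Expand each $\psi_u$ in the Fourier basis of its $d$ signs, with coefficients $\hat\psi_u(i,A)$ indexed by sets $A$ of edges at $u$. The function $\psi_u$ is unchanged when all signs are flipped, so only sets of even size occur. Averaging over the signs of $y$ gives
\begin{equation}\label{eq:fourier}
\E_y\prod_u\psi_u(y^u)=\sum_{\Gamma}(-1)^{\sum_{e\in\Gamma}\sum_{u\in e}s_{u,e}}\ \E_i\prod_u\hat\psi_u(i,\Gamma_u).
\end{equation}
Here $\Gamma$ ranges over the edge sets of $B$ with all degrees even, and $\Gamma_u$ is the set of its edges at $u$. The term $\Gamma=\emptyset$ does not depend on $s$.

A nonempty $\Gamma$ contains a cycle, so it touches some number $v\ge C$ of vertices outside $X^+$. Choose at least $v/(d+1)$ of them with the same color. We bound the factors in \eqref{eq:fourier} as follows.
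\begin{itemize}
\item For $u\in X$, use $|\hat\psi_u(i,\Gamma_u)|\le\hat\psi_u(i,\emptyset)$.
\item For a chosen vertex $u$, we have $\Gamma_u\ne\emptyset$. So $|\hat\psi_u(i,\Gamma_u)|$ is at most the average over the signs of the nonnegative function $1+2\eta-\psi_u$. Its mean over $i$ is at most $3\eta$.
\item For every other vertex, use the bound $1+2\eta$.
\end{itemize}
The chosen vertices share no edge with each other or with $X$, so their factors are independent of each other and of those of $X$. The term for $\Gamma$ thus has absolute value at most
\[
\bar\Psi\,(1+2\eta)^{N-|X|}(3\eta)^{v/(d+1)},\qquad\text{where}\quad\bar\Psi=\E_i\prod_{u\in X}\hat\psi_u(i,\emptyset).
\]
The quantity $\bar\Psi$ is the average of $\Psi$ over all signings, so it also satisfies \eqref{eq:pot}.

Since $B[X^+]$ is a forest, $\Gamma$ is determined by its edges that have an endpoint outside $X^+$. There are therefore at most $(2^dN)^v$ sets $\Gamma$ for each $v$. Summing over $\pi$, $\sigma$ and $\Gamma\ne\emptyset$, the part of the acceptance probability that depends on $s$ is at most
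\[
2\sum_{j<C}(Np\eta)^j\cdot\sum_{v\ge C}\Big(2^dN(3\eta)^{1/(d+1)}\Big)^v=O(n^{-2})
\]
in absolute value, by \eqref{eq:par}. Failures and runs with $C$ seeds add another $O(n^{-2})$. This proves Lemma~\ref{lem:planted} and Theorem~\ref{thm:lower}.\qed

\subsection{The Additive Error}

The last result shows that the factor $\Delta$ in Theorem~\ref{thm:one} cannot be removed.

\begin{theorem}\label{thm:add}
Let $\Delta\ge8$, $T\ge1$ and $20T\Delta\le n$. For every finite $\alpha$, a one-pass algorithm that returns an $(\alpha,T\Delta)$-estimate on all graphs with $\max_vd_v\le\Delta$ uses $\Omega(n/T)$ bits.
\end{theorem}

\begin{proof}
We reduce from \textsc{Index}, in which Alice holds $x\in\{0,1\}^{n'}$ and Bob must learn $x_i$ from one message. This needs $\Omega(n')$ bits~\cite{Abl}.

Let $a=\lfloor\Delta/2\rfloor$. Alice groups the nodes $j$ with $x_j=1$ into positive cliques of size $a$, completing the last clique with spare nodes. Bob adds a clique on $i$ and $a$ fresh nodes. If $x_i=0$, the graph is a disjoint union of cliques. If $x_i=1$, it contains $a-1>\Delta/4$ induced three-node paths, no two of which share a pair.

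The players build $\lceil8T\rceil$ disjoint copies, which leaves room for $n'=\Omega(n/T)$. The optimum is then either $0$ or more than $2T\Delta$, and the estimate reveals $x_i$.
\end{proof}

\appendix
\section{Sampling a Dense Quadratic Form}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Split $R$ into $r=\lceil(\rho M)^{1/3}\rceil$ blocks of size at most $2M/r$. At most $M^2/r$ pairs lie within blocks. For $\lambda\in\mathbb R_+^R$ define
\[
f(\lambda)=\max_{x\in\{0,1\}^R}\Big(\sum_{uv\text{ in different blocks}}\lambda_u\lambda_vw_{uv}x_ux_v-\sum_v\lambda_vy_vx_v\Big).
\]
By hypothesis $f(\mathbf 1)\le M^2/r$. The expectation in the lemma is at most $\rho^2\big(\E f(\mathbf 1_P/\rho)+M^2/r\big)$.

We pass from $\mathbf 1$ to $\mathbf 1_P/\rho$ one block $I$ at a time. Fix $\lambda$ and $x$ outside $I$. Optimizing $x$ inside $I$ contributes
\[
\sum_{v\in I}\lambda_vg_v(x),\qquad\text{where}\quad g_v(x)=\Big(\sum_{u\notin I}\lambda_uw_{uv}x_u-y_v\Big)_+ .
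\]
So the step raises $\E f$ by at most $\E\max_x\sum_{v\in I}(\lambda_v-1)g_v(x)$. Let $\sigma_v$ be independent uniform signs. By symmetrization and the contraction principle~\cite{LT}, this is at most
\[
2\,\E\max_x\sum_{v\in I}\sigma_v\lambda_v\sum_{u\notin I}\lambda_uw_{uv}x_u
\le2\sum_{u\notin I}\E\lambda_u\cdot\E\Big|\sum_{v\in I}\sigma_v\lambda_vw_{uv}\Big|
\le2M\sqrt{|I|/\rho}.
\]
Summing over the blocks bounds the expectation in the lemma by
\[
O\Big((\rho M)^2\big(1/r+\sqrt{r/(\rho M)}\big)\Big)=O\big((\rho M)^{5/3}\big).\qedhere
\]
\end{proof}

\end{document}
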